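# Periodic graphs from a sum of squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** Godsil proved that a graph is periodic under the continuous quantum walk if and only if its non-zero eigenvalues have rational ratios, and that the eigenvalues are then integer multiples of a single square root. We deduce both necessary conditions at once from one sum-of-squares identity. The proof needs no reduction to connected graphs, roots of unity, algebraic conjugates or Perron–Frobenius theory.

## 1. The theorem

Let $X$ be a finite simple graph, not necessarily connected. Let $A$ be its adjacency matrix and $\theta_1,\dots,\theta_n$ its eigenvalues, listed with multiplicity. Put $H(t)=\exp(itA)$. The graph is *periodic* if $H(\tau)$ is diagonal for some $\tau>0$.

**Theorem 1** (Godsil [4]). *The following are equivalent.*

- **(a)** *$X$ is periodic.*
- **(b)** *The ratio of any two non-zero eigenvalues is rational.*
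- **(c)** *There is a square-free integer $\Delta\ge1$ such that every eigenvalue is an integer multiple of $\sqrt\Delta$.*

*If (c) holds with $\Delta>1$, then $X$ is bipartite. A regular graph is periodic if and only if its eigenvalues are integers.*

This statement contains Theorem 3.1, Lemma 3.2 and Corollary 3.3 of [4], and the consequence for regular graphs announced in its introduction. Corollary 3.3 is phrased with rational multiples of $\sqrt\Delta$. That condition follows from (c) and implies (b), so it is covered too.

## 2. Earlier proofs and what is new

Rationality conditions on eigenvalue differences appear in Christandl et al. [2] for paths and in Saxena, Severini and Shparlinski [7] for circulants. Godsil's proof of the general theorem has four stages.

1. Since $H(\tau)$ commutes with $A$, it is scalar on each connected component.
2. Taking determinants shows that these scalars are roots of unity. A common multiple $w$ of their orders gives $H(w\tau)=I$, and (b) follows.
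3. Substituting (b) into $\operatorname{tr}A^2$ shows that the squares of the eigenvalues are rational, and hence integers.
4. In the irrational case, the minimal polynomial of the spectral radius and Perron–Frobenius theory give bipartiteness. For a disconnected graph this must be applied to each component.

Braga, Moraes and Santos [1, Proposition 4.1] treat connected non-bipartite graphs. They start from a scalar $H(\tau)$ and shorten stage 2 by summing the congruences $\theta_j\equiv\theta_1 \pmod{2\pi/\tau}$ and using $\operatorname{tr}A=0$. The simplest earlier proof of the full theorem that I know is Godsil's with this shortcut inserted. There are also versions for the eigenvalue support of a single vertex, [5, Theorem 6.1] and [8, Lemma 3.1], whose proofs use Galois theory.

**What is new** is a single trace computation that replaces stages 1 and 2 and the rationality argument of stage 3. If $H(2\pi/\omega)$ is diagonal, it gives

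$$
\sum_{j=1}^n f(\theta_j)^2=2|E(X)|\,f(\omega)\,f(1/\omega)
\qquad\text{for every $\mathbb Q$-linear } f:\mathbb R\to\mathbb Q .
$$

The factor $f(\omega)$ yields the rational ratios, and the factor $f(1/\omega)$ then yields the square root. I have not found this identity in the literature. The argument never needs $H(\tau)$ to be scalar on anything, so it also works under a weaker hypothesis (Proposition 2).

Two ideas are borrowed. Using a $\mathbb Q$-linear map to produce a sum of squares comes from the well-known linear-algebra proof of Dehn's theorem on tiling a rectangle by squares; see [3] and [6, Miniature 12]. The count of odd closed walks that replaces stage 4 is a textbook argument.

## 3. The proof

We use the rational root theorem and two facts of linear algebra.

**(I)** Write $A=U\operatorname{diag}(\theta_j)U^{T}$ with $U$ orthogonal. For a function $g$ defined on the eigenvalues, put $g(A)=U\operatorname{diag}(g(\theta_j))U^{T}$. This agrees with the usual meaning for polynomials and exponentials, and $\operatorname{tr}(A\,g(A))=\sum_j\theta_j\,g(\theta_j)$.

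**(II)** Let $x,y$ be real with $y\ne0$. If $x/y$ is irrational, there is a $\mathbb Q$-linear map $f:\mathbb R\to\mathbb Q$ with $f(y)=0$ and $f(x)=1$. Indeed, extend $\{x,y\}$ to a basis over $\mathbb Q$ and let $f$ be the $x$-coordinate.

The axiom of choice is not needed here. In the proof, $f$ need only be defined on the finite-dimensional $\mathbb Q$-span of $\omega,1/\omega,\theta_1,\dots,\theta_n$.

**Proof of Theorem 1.** Every assertion is trivial when $A=0$, so assume that some eigenvalue is non-zero. Put $N=\operatorname{tr}A^2=2|E(X)|$.

**(a) ⇒ (c).** Let $H(\tau)$ be diagonal and put $\omega=2\pi/\tau$. If a function $g$ has period $\omega$, then $g(\theta_j)$ depends only on $e^{i\tau\theta_j}$. By interpolation, $g(A)$ is a polynomial in $H(\tau)$, so it is diagonal. Since $A$ has zero diagonal,

$$
\sum_j\theta_j\,g(\theta_j)=\operatorname{tr}(A\,g(A))=0. \tag{1}
$$

Let $f:\mathbb R\to\mathbb Q$ be $\mathbb Q$-linear. The function $g(x)=f(x)-f(\omega)x/\omega$ has period $\omega$, so (1) gives

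$$
\sum_j f(\theta_j)\,\theta_j=Nf(\omega)\cdot\frac1\omega .
$$

Apply $f$ to both sides. The coefficients $f(\theta_j)$ and $Nf(\omega)$ are rational, so

$$
\sum_j f(\theta_j)^2=N\,f(\omega)\,f(1/\omega). \tag{2}
$$

Thus any $f$ that vanishes at $\omega$ or at $1/\omega$ vanishes at every $\theta_j$. By (II), both $\theta_j/\omega$ and $\theta_j\omega$ are rational.

Their quotient, for a non-zero $\theta_j$, shows that $\omega^2$ is rational. Hence there is a square-free $\Delta\ge1$ such that $\theta_j=q_j\sqrt\Delta$ with $q_j\in\mathbb Q$ for all $j$. Now $q_j^2\Delta$ is a rational eigenvalue of the integer matrix $A^2$, so it is an integer by the rational root theorem. The square of the denominator of $q_j$ therefore divides $\Delta$, and so $q_j\in\mathbb Z$.

**(c) ⇒ (b).** This is immediate.

**(b) ⇒ (a).** Clearing denominators, all eigenvalues are integer multiples of one number $\delta>0$. Then $H(2\pi/\delta)=I$.

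**The last two assertions.** Suppose (c) holds with $\Delta>1$. For odd $k$, the number of closed walks of length $k$ is $\sum_j\theta_j^k$. It lies in $\mathbb Z\cap\mathbb Z\sqrt\Delta=\{0\}$, so $X$ has no odd cycle and is bipartite. If $X$ is regular, its valency is a non-zero integer eigenvalue, so (c) can hold only with $\Delta=1$. ∎

## 4. Two complements

Neither of the following is needed for Theorem 1.

### Rational ratios alone

If only (a) ⇒ (b) is wanted, fact (II) can be dropped as well. Fix an eigenvalue $\theta$, and in (1) take $g$ to be the indicator function of $\theta+\omega\mathbb Z$. Then the $m\ge1$ eigenvalues in this class, counted with multiplicity, sum to zero. Hence $m\theta\in\omega\mathbb Z$, and $\theta/\omega$ is rational. This is the summation of [1], freed by (1) from the assumption that $H(\tau)$ is scalar.

### A weaker hypothesis

The walk need not return to its starting vertex at time $\tau$. It is enough that it return to its starting colour class.

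**Proposition 2.** *Suppose there are a proper vertex colouring of $X$ and a time $\tau>0$ such that $H(\tau)_{u,v}=0$ whenever $u$ and $v$ have different colours. Then $X$ is periodic.*

**Proof.** We may assume $A\neq0$. Every polynomial in $H(\tau)$ is block diagonal, with one block for each colour class. The corresponding diagonal blocks of $A$ are zero. Hence $\operatorname{tr}(A\,g(A))=0$ for every $g$ of period $2\pi/\tau$, which is (1). The proof of (a) ⇒ (c) used (a) only to obtain (1). So (c) holds, and $X$ is periodic. ∎

When every vertex has its own colour, the hypothesis is the definition of periodicity. For another example, colour the $6$-cycle by its three antipodal pairs, and let $R$ be the matrix of the antipodal map. Then $R$ acts as $1$ on the eigenspaces for $2$ and $-1$, and as $-1$ on those for $1$ and $-2$. Therefore

$$
H(2\pi/3)=-\tfrac12I-\tfrac{i\sqrt3}{2}R .
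$$

The graph is connected and this matrix is not scalar, so stages 1 and 2 of the earlier proof do not apply at this time. Identity (2) still holds, with $\omega=3$.

## References

[1] R. O. Braga, J. C. Moraes and M. C. Santos, *Spectral asymmetry and odd cycles in integral graphs*, arXiv:2610.22773 (2026).

[2] M. Christandl, N. Datta, T. Dorlas, A. Ekert, A. Kay and A. Landahl, *Perfect transfer of arbitrary states in quantum spin networks*, Phys. Rev. A 71 (2005), 032312.

[3] M. Dehn, *Über Zerlegung von Rechtecken in Rechtecke*, Math. Ann. 57 (1903), 314–332.

[4] C. Godsil, *Periodic graphs*, Electron. J. Combin. 18(1) (2011), #P23; arXiv:0806.2074.

[5] C. Godsil, *When can perfect state transfer occur?*, arXiv:1011.0231 (2010).

[6] J. Matoušek, *Thirty-three Miniatures: Mathematical and Algorithmic Applications of Linear Algebra*, American Mathematical Society, 2010.

[7] N. Saxena, S. Severini and I. E. Shparlinski, *Parameters of integral circulant graphs and periodic quantum dynamics*, Int. J. Quantum Inf. 5 (2007), 417–430.

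[8] X. Song, *Perfect state transfer on mixed graphs: complete classes and transfer times*, arXiv:2610.08333 (2026).
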